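\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\bI}{\mathbb I}
\newcommand{\bV}{\mathbb V}
\newcommand{\bP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\Carl}{\operatorname{Carl}}
\newcommand{\REC}{\operatorname{REC}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-parameter embedding and weights with a weak corner condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arcozzi, Holmes, Mozolyako and Volberg showed that on the bi-tree the Carleson condition, its hereditary version and the embedding are equivalent. Paparizos and Psaromiligkos have since extended this, together with the box condition, to any number of trees and to weights that satisfy a corner inequality for every pair of intersecting rectangles. We determine exactly which weights obey the theorem, when it is required to survive multiplication by log-supermodular weights (on the bi-tree, by product weights). The condition is that among any $k$ rectangles with a common point, one pair satisfies the corner inequality. Each of the three implications in the theorem, taken alone, is equivalent to this condition. The same holds in $L^p$ for $p\ge2$, and for all $1<p<\infty$ on the bi-tree and the tri-tree.
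\end{abstract}
\maketitle

\section{Introduction and Notations}

Fix finite rooted trees $T_1,\dots,T_n$ and let $T^n$ be their product. We write $R\le R'$ if each coordinate of $R$ equals, or descends from, the corresponding coordinate of $R'$. For dyadic trees the nodes of $T^n$ are dyadic rectangles ordered by inclusion, and we call nodes rectangles in general. If $R$ and $R'$ have a common descendant, their coordinates are comparable, and we denote by $R\wedge R'$ and $R\vee R'$ the coordinatewise minimum and maximum. For $J\subset\{1,\dots,n\}$ we put $T_J=\prod_{j\in J}T_j$ and write nodes as pairs $(a,b)\in T_J\times T_{J^c}$.

Weights and measures are non-negative functions on $T^n$. The Hardy operator and its dual are
\[
\bI\varphi(x)=\sum_{R\ge x}\varphi(R),\qquad \bI^*\mu(R)=\sum_{x\le R}\mu(x).
\]
We abbreviate $\bI^*\mu(R)$ to $\mu[R]$, and $\mu|E$ is the restriction of $\mu$ to a set $E$. Throughout, $1<q<\infty$ and $p=q/(q-1)$.

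\begin{defin}
For a weight $w$ and a measure $\mu$, let $\Bx(w,\mu)$, $\Carl(w,\mu)$, $\REC(w,\mu)$ and $\Emb(w,\mu)$ be the best constants $C$ in, respectively,
\begin{align}
\sum_{R\le Q}w(R)\,\mu[R]^q&\le C\mu[Q] &&\text{for all } Q\in T^n,\label{box}\\
\sum_{R\in D}w(R)\,\mu[R]^q&\le C\mu(D) &&\text{for all down-sets } D\subset T^n,\label{carl}\\
\sum_{R}w(R)\,(\mu|E)[R]^q&\le C\mu(E) &&\text{for all } E\subset T^n,\label{rec}\\
\sum_{R}w(R)\,(f\mu)[R]^q&\le C\sum_x f(x)^q\mu(x) &&\text{for all } f\ge0.\label{emb}
\end{align}
These are the \textbf{box}, \textbf{Carleson}, \textbf{restricted energy} and \textbf{embedding} conditions.
\end{defin}

Condition \eqref{rec} says that all restrictions of $\mu$ satisfy \eqref{carl}, so it is also the hereditary Carleson condition. By duality, \eqref{emb} is equivalent to the Hardy inequality
\begin{equation}\label{dual}
\sum_x \bI(wg)(x)^p\,\mu(x)\le \Emb(w,\mu)^{p-1}\sum_R w(R)g(R)^p,\qquad g\ge 0 .
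\end{equation}
Specializing $f$, $E$ and $D$ gives the easy implications
\begin{equation}\label{easy}
\Bx(w,\mu)\le\Carl(w,\mu)\le\REC(w,\mu)\le\Emb(w,\mu).
\end{equation}

The problem is to reverse \eqref{easy} with constants independent of $\mu$ and of the trees. The results we now recall are for $q=2$. For $n=2$ and $w\equiv1$, the last three conditions were shown to be equivalent in \cite{AMPS} and, without capacity, in \cite{AHMV}. The box condition and product weights were added in \cite{AMPVZ}, and the case $n=3$ in \cite{MPVZ}. The closest result to ours is due to Paparizos and Psaromiligkos \cite{PP}. They prove, for every $n$, that $\Emb(w,\mu)\le4^n\Lambda\Bx(w,\mu)$ if the \textbf{corner inequality}
\begin{equation}\label{corner}
w(R)\,w(R')\le\Lambda\,w(R\wedge R')\,w(R\vee R')
\end{equation}
holds for all $R,R'$ with a common descendant. On the other hand, there are weights on the bi-tree for which each inequality in \eqref{easy} cannot be reversed \cite{Car,MPV1}. We locate the boundary between these two situations.

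\subsection{Weak corner condition}

\begin{defin}
Let $k\ge2$ and $\Lambda\ge1$. Two rectangles with a common descendant form a \textbf{$\Lambda$-corner} if \eqref{corner} holds. The weight $w$ satisfies the \textbf{$(k,\Lambda)$ weak corner condition} if among any $k$ rectangles with a common descendant, some two form a $\Lambda$-corner. A weight is \textbf{log-supermodular} if it satisfies the $(2,1)$ condition.
\end{defin}

Comparable rectangles, and in particular equal ones, always form a $\Lambda$-corner. Product weights $\prod_jv_j(R_j)$ are log-supermodular. The hypothesis of \cite{PP} is the case $k=2$.

\begin{theorem}\label{main}
Let $n\ge1$ and $1<q\le2$, or let $n\le3$ and $1<q<\infty$. Let $\cW$ be any family of weights, each on its own product of $n$ trees. Below, ``uniformly'' means with one constant $C$ for all $w\in\cW$, all log-supermodular $v$ and all measures $\mu$. The following are equivalent:
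\begin{enumerate}
\item for some $k$ and $\Lambda$, every $w\in\cW$ satisfies the $(k,\Lambda)$ weak corner condition;
\item $\Emb(vw,\mu)\le C\Bx(vw,\mu)$ uniformly;
\item $\Carl(vw,\mu)\le C\Bx(vw,\mu)$ uniformly;
\item $\REC(vw,\mu)\le C\Carl(vw,\mu)$ uniformly;
\item $\Emb(vw,\mu)\le C\REC(vw,\mu)$ uniformly.
\end{enumerate}
For $n=2$ the same is true when $v$ runs only over product weights.
\end{theorem}

Thus the three steps from the box condition to the embedding stand or fall together. In the stated range, whether they hold does not depend on the exponent. Section \ref{examples} exhibits weights that satisfy \textit{(1)} and are not comparable to any sum of boundedly many weights covered by \cite{PP}.

\begin{remark}
Without the multipliers $v$, no local condition on $w$ could be necessary. Take any $w\le1$ and change its value at the root to $\#T^n$. Then H\"older's inequality gives $\Emb(w,\mu)\le2\,\#T^n\mu(T^n)^{q-1}\le2\Bx(w,\mu)$ for every $\mu$. The multipliers prevent one part of $w$ from hiding another. All the weight classes recalled above are invariant under product multipliers, and the class of \cite{PP} is invariant under log-supermodular ones.
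\end{remark}

\subsection{Structure of the paper}

By \eqref{easy}, \textit{(2)} implies \textit{(3)}, \textit{(4)} and \textit{(5)}. If $v$ is log-supermodular, every $\Lambda$-corner for $w$ is a $\Lambda$-corner for $vw$. So Theorem \ref{main} follows from the next two theorems.

\begin{theorem}\label{suff}
Let $n$ and $q$ be as in Theorem \ref{main}, and let $w$ satisfy the $(k,\Lambda)$ weak corner condition. Then for every $\mu$
\[
\Emb(w,\mu)\le (k\Lambda)^{C(n,q)}\Bx(w,\mu).
\]
For $q=2$ the constant can be taken to be $4^n(k-1)^2\Lambda$.
\end{theorem}

\begin{theorem}\label{nec}
For all $n$, $1<q<\infty$ and $M$ there are $k$ and $\Lambda$ with the following property. If $w$ violates the $(k,\Lambda)$ weak corner condition, there are a log-supermodular $v$, which is a product weight if $n=2$, and measures $\mu_1,\mu_2,\mu_3$ such that
\begin{gather*}
\Carl(vw,\mu_1)>M\Bx(vw,\mu_1),\qquad \REC(vw,\mu_2)>M\Carl(vw,\mu_2),\\
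\Emb(vw,\mu_3)>M\REC(vw,\mu_3).
\end{gather*}
\end{theorem}

One range is left open: we do not prove Theorem \ref{suff} when $q>2$ and $n\ge4$.

The case $q=2$ of Theorem \ref{suff} is proved in Section \ref{quad}, by combining the trace argument of \cite{PP} with the Motzkin--Straus inequality. The other exponents are treated in Section \ref{other}; see \cite{MPV2} for the obstacles met by potential theoretic proofs when $q\neq2$. There we rely on the following statement, whose proof is postponed to Section \ref{nestproof}.

\begin{theorem}\label{nest}
Let $n,q,w$ be as in Theorem \ref{suff}, and let $\nu$ be a measure with $\sum_Rw(R)\nu[R]^q=1$. Put $c(R)=w(R)\nu[R]^{q-1}$ and $\bV=\bI c$. Choose a node $x$ with probability $\nu(x)\bV(x)$. Given $x$, choose rectangles $R_1,R_2,\ldots\ge x$ independently with the law $\pi_x(R)=c(R)/\bV(x)$. Then
\[
\bP(R_1\le R_2)\ge(k\Lambda)^{-C(n,q)}.
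\]
\end{theorem}

Theorem \ref{nec} is proved in Section \ref{necproof}. Its main ingredient is a Ramsey-type lemma on matrices, Lemma \ref{matrix}, which is proved in Section \ref{matrixproof}. Both directions use the following fact.

\begin{lemma}\label{stair}
From any $K^{2^{n-1}}$ rectangles with a common descendant (repetitions allowed) one can select $K$ that form a \textbf{staircase}. This means that, for some $J$ and in a suitable order, they are $(a_i,b_i)\in T_J\times T_{J^c}$ with $a_1\le\dots\le a_K$ and $b_1\ge\dots\ge b_K$.
\end{lemma}

\begin{proof}
Each coordinate takes values in a chain. Sort by the first coordinate. Then apply to each remaining coordinate the Erd\H os--Szekeres theorem \cite{ES}: a sequence of length $L^2$ has a monotone subsequence of length $L$.
\end{proof}

\section{Embedding theorem for weak corner weights. The quadratic case}\label{quad}

Let $q=2$. Then $\lambda=\Emb(w,\mu)$ is the norm of the matrix
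\[
G(R,R')=\sqrt{w(R)w(R')}\;\mu[R\wedge R'],
\]
where the entry is $0$ if $R,R'$ have no common descendant. For $h\ge0$,
\[
\av{Gh,h}=\sum_x\mu(x)\Big(\sum_{R\ge x}z_R\Big)^2,\qquad z_R=\sqrt{w(R)}\,h(R).
\]
Fix $x$ and join two of its ancestors if they do not form a $\Lambda$-corner. This graph has no clique of size $k$. By the theorem of Motzkin and Straus \cite{MS}, the sum of $z_Rz_{R'}$ over ordered adjacent pairs is then at most $(1-\frac1{k-1})(\sum z_R)^2$. So the $\Lambda$-corners carry at least the fraction $1/(k-1)$ of the square. Therefore
\begin{equation}\label{split}
\lambda\le(k-1)\sum_J\|G_J\|,
\end{equation}
where $G_J$ keeps the entries of $G$ for which $R=(a,B)$ and $R'=(A,b)$ form a $\Lambda$-corner with $a\le A$ in $T_J$ and $b\le B$ in $T_{J^c}$.

The rest is the argument of \cite{PP}, which needs \eqref{corner} only for the entries that are kept. Let $F(Q,S)=\sqrt{w(Q)w(S)}\,\mu[S]\,\mathbf 1_{S\le Q}$. By \eqref{box}, $FF^*\le\Bx(w,\mu)\,G$ entrywise, so $\|F\|^2\le\Bx(w,\mu)\lambda$.

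Let $\Xi$ be the set of cyclic sequences $(a_i,A_i,b_i,B_i)_{i\in\mathbb Z/m}$ with $a_i,a_{i+1}\le A_i$ and $b_i\le B_i,B_{i+1}$. Then $\tr(G_JG_J^*)^m$ is the sum of
\[
\Pi_0=\prod_i w(a_i,B_i)\,w(A_i,b_i)\,\mu[(a_i,b_i)]\,\mu[(a_{i+1},b_i)]
\]
over those sequences in which each $(A_i,b_i)$ forms a $\Lambda$-corner with both $(a_i,B_i)$ and $(a_{i+1},B_{i+1})$. For such sequences \eqref{corner} gives $\Pi_0^2\le\Lambda^{2m}\Pi_1\Pi_2$, where
\[
\Pi_1=\prod_i w(a_i,b_i)\,\mu[(a_i,b_i)]^2\,w(A_i,B_{i+1}),\qquad
\Pi_2=\prod_i w(a_{i+1},b_i)\,\mu[(a_{i+1},b_i)]^2\,w(A_i,B_i).
\]
Both $\sum_\Xi\Pi_1$ and $\sum_\Xi\Pi_2$ equal $\tr(F^*F)^m$, which is the sum of $\prod_iw(S_i)\mu[S_i]^2w(Q_i)$ over cyclic sequences with $S_i,S_{i+1}\le Q_i$. By Cauchy--Schwarz, $\tr(G_JG_J^*)^m\le\Lambda^m\tr(F^*F)^m$. Letting $m\to\infty$ we get $\|G_J\|^2\le\Lambda\|F\|^2$. Now \eqref{split} gives $\lambda\le2^n(k-1)(\Lambda\Bx(w,\mu)\lambda)^{1/2}$, which is Theorem \ref{suff} for $q=2$. \qed

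\section{Embedding theorem for other exponents}\label{other}

Let $\theta$ be the lower bound in Theorem \ref{nest}. To a measure $\mu$ we associate the measure $\mu'(R)=w(R)\mu[R]^q$.

\begin{lemma}\label{power}
For every $\mu$ we have $\Emb(w,\mu')\ge\theta^{q^2}\Emb(w,\mu)^q$.
\end{lemma}

\begin{proof}
Assume $\lambda=\Emb(w,\mu)>0$. Let $f\ge0$ be an extremal function in \eqref{emb}, normalized so that $\nu=f\mu$ satisfies $\sum w(R)\nu[R]^q=1$. We use the notation of Theorem \ref{nest}. The Lagrange condition is $\bV=\lambda f^{q-1}$ on the support of $\nu$, so $\nu\bV^{1-p}=\lambda^{1-p}\mu$ there.

The ratio $\bV(R_1)/\bV(x)$ lies in $[0,1]$, and its mean is $\bP(R_1\le R_2)\ge\theta$. So the mean of its $(p-1)$-st power is at least $\theta^{\max(1,p-1)}\ge\theta^p$. The pair $(x,R_1)$ has the law $\nu(x)c(R)\mathbf 1_{x\le R}$. Hence, by H\"older's inequality and the normalization,
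\[
\theta^p\le\lambda^{1-p}\sum_Rw(R)\,\nu[R]^{q-1}\,\bV(R)^{p-1}\mu[R]
\le\lambda^{1-p}\Big(\sum_R\bV(R)^p\mu'(R)\Big)^{1/q}.
\]
By \eqref{dual} with $g(R)=\nu[R]^{q-1}$, the last sum is at most $\Emb(w,\mu')^{p-1}$. Raising to the power $q/(p-1)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $\beta=\Bx(w,\mu)$. Then $\mu'[R]\le\beta\mu[R]$ for all $R$, so $\mu''\le\beta^q\mu'$ pointwise. By \eqref{dual}, $\Emb(w,\cdot)$ is monotone and homogeneous of degree $q-1$. Lemma \ref{power} applied to $\mu'$ gives
\[
\theta^{q^2}\Emb(w,\mu')^q\le\Emb(w,\mu'')\le\beta^{q(q-1)}\Emb(w,\mu').
\]
Thus $\Emb(w,\mu')\le\theta^{-pq}\beta^q$. Lemma \ref{power} applied to $\mu$ now gives $\Emb(w,\mu)\le\theta^{-pq}\beta$.
\end{proof}

\section{Proof that each implication forces the weak corner condition}\label{necproof}

An $m\times m$ matrix $g$ with entries in $[-\infty,\infty)$ is called \textbf{$\delta$-dominant} if its diagonal is finite and
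\[
\sum_s g(s,\sigma s)\le\sum_sg(s,s)-\delta\qquad\text{for every permutation }\sigma\ne\mathrm{id}.
\]
The failure of the weak corner condition gives this inequality for transpositions only, and we need it for all permutations. The next lemma provides this. The submatrix it produces need not be a principal one.

\begin{lemma}\label{matrix}
For every $m\ge2$ there is $K$ with the following property. Let $\delta>0$, and let $f$ be a $K\times K$ matrix with entries in $[-\infty,\infty)$ and finite diagonal, such that
\begin{equation}\label{pairs}
f(i,j)+f(j,i)\le f(i,i)+f(j,j)-(m^3+1)\delta\qquad(i\ne j).
\end{equation}
Then there are rows $r_1<\dots<r_m$ and columns $c_1<\dots<c_m$ for which the matrix $g(s,t)=f(r_s,c_t)$ is $\delta$-dominant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $m=2^L$ be large, and choose $\delta>0$ so that $m^2(2m)^{q-1}e^{-\delta/m}\le1$. Take $K$ from Lemma \ref{matrix}, and put $k=K^{2^{n-1}}$ and $\Lambda=e^{(m^3+1)\delta}$.

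\medskip\noindent\emph{Part 1: isolating a staircase.}
There are $k$ rectangles with a common descendant, no two of which form a $\Lambda$-corner. In particular they are pairwise incomparable, and $w$ is positive on them. Lemma \ref{stair} gives a staircase $(a_i,b_i)$, $i\le K$, among them, and incomparability makes both chains strictly monotone. For $i<j$ the minimum and maximum of $(a_i,b_i)$ and $(a_j,b_j)$ are $(a_i,b_j)$ and $(a_j,b_i)$. So $f(i,j)=\log w(a_i,b_j)$ satisfies \eqref{pairs}. After applying Lemma \ref{matrix} and relabeling, we have chains $a_1<\dots<a_m$ and $b_1>\dots>b_m$ for which
\begin{equation}\label{dom}
g(s,t)=\log w(a_s,b_t)\quad\text{is $\delta$-dominant.}
\end{equation}

Give the directed edge $s\to t$, $s\ne t$, the length $g(s,s)-g(s,t)-\delta/m\in(-\infty,\infty]$. By \eqref{dom}, no cycle has negative length. Let $\beta_t$ be the least length of a path ending at $t$, the empty path included, and put $\alpha_s=-g(s,s)-\beta_s$. Then $g(s,t)+\alpha_s+\beta_t$ is $0$ for $s=t$ and is at most $-\delta/m$ for $s\neq t$.

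Define $v(a_s,b_t)=e^{\alpha_s+\beta_t}$, and $v=0$ elsewhere. The support of $v$ is closed under $\wedge$ and $\vee$, and on it \eqref{corner} is an equality with $\Lambda=1$. So $v$ is log-supermodular, and for $n=2$ it is a product weight. We have $vw=w_0+w_1$, where $w_0$ is the indicator of the $m$ rectangles $P_l=(a_l,b_l)$, and $0\le w_1\le e^{-\delta/m}$ is supported on at most $m^2$ rectangles.

If $\mu(T^n)\le2m$, then $\Emb(w_1,\mu)\le1$ by H\"older's inequality and the choice of $\delta$. All four constants are monotone and subadditive in the weight. So for such $\mu$, each constant of $vw$ exceeds the corresponding constant of $w_0$ by an amount in $[0,1]$.

\medskip\noindent\emph{Part 2: three measures.}
It remains to treat $w_0$. Note that $(a_s,b_t)\le P_l$ exactly when $s\le l\le t$. Each measure below has mass at most $2m$. The second and third are modeled on examples in \cite{MPV1}.

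Let $\mu_1$ have unit masses at $(a_1,b_m)$ and at $(a_{l+1},b_l)$, $1\le l<m$. Then $\mu_1[P_l]=1$. Suppose $t$ and $s$ are the least and the greatest $l$ with $P_l\le Q$. Then $Q\ge(a_s,b_t)$, so $\mu_1[Q]\ge s-t+1$. Hence $\Bx(w_0,\mu_1)\le1$. The down-set generated by the $P_l$ has mass $1$, so $\Carl(w_0,\mu_1)\ge m$.

Let $\mu_2$ have unit masses at $(a_1,b_m)$ and at all $P_l$. Then $\mu_2[P_l]=2$, and a down-set containing $j$ of the $P_l$ has mass at least $j$. Hence $\Carl(w_0,\mu_2)\le2^q$. Testing on $E=\{(a_1,b_m)\}$ gives $\REC(w_0,\mu_2)\ge m$.

Finally, identify each dyadic subinterval $I=\{s,\dots,t\}$ of $\{1,\dots,m\}$ with the node $(a_s,b_t)$, and let $\mu_3$ give it the mass $|I|^{1-p}$. A sum of distinct powers of $2^{1-p}$ is at most $C_p=(1-2^{1-p})^{-1}$ times its largest term. Since $(1-p)q=-p$, for every $E$ we get
\[
\sum_l(\mu_3|E)[P_l]^q\le C_p^q\sum_l\sum_{I\in E,\,I\ni l}|I|^{-p}=C_p^q\,\mu_3(E).
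\]
So $\REC(w_0,\mu_3)\le C_p^q$. For the test function $|I|^{p-1}$, the left side of \eqref{emb} is $m(L+1)^q$ and the sum on the right is $m(L+1)$. So $\Emb(w_0,\mu_3)\ge(L+1)^{q-1}$.

For $vw$ the three ratios are therefore at least $m/2$, $m/(2^q+1)$ and $(L+1)^{q-1}/(C_p^q+1)$. All of them exceed $M$ when $L$ is large.
\end{proof}

\begin{remark}
On dyadic trees the $\mu_i$ can be placed on the boundary, as in \cite{AHMV}. Fix a leaf $\omega$ below $(a_1,b_m)$, and move the mass at $z\ge\omega$ to a leaf $\bar z$ whose least common ancestor with $\omega$ is $z$. For $R\ge\omega$ we have $\bar z\le R$ if and only if $z\le R$. Since $vw$ lives on the ancestors of $\omega$, none of the four constants changes.
\end{remark}

\subsection{Two examples}\label{examples}

Let $w$ be the indicator of the Zygmund rectangles $|I_3|=|I_1||I_2|$ on the dyadic tri-tree of depth $N$. A leaf lies in $N+1$ such rectangles with $|I_3|=2^{-N}$, and no two of them form a $\Lambda$-corner for any $\Lambda$. So statements \textit{(2)}--\textit{(5)} of Theorem \ref{main} all fail for this family of weights.

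For a positive example, consider on a bi-tree
\[
w(a,b)=\Big|\sum_{i=1}^d\varphi_i(a)\psi_i(b)\Big|,
\]
where $\varphi_i,\psi_i$ are arbitrary functions with values in a field with an absolute value. This weight satisfies the weak corner condition with $k,\Lambda$ depending only on $d$. Otherwise the argument leading to \eqref{dom}, with $m=d+1$ and $e^\delta=m!$, would give a non-zero minor of order $d+1$ in a matrix of rank at most $d$.

In particular, take the field with $\ell$ elements, the trivial absolute value and $d=3$. Let $T_1,T_2$ be chains enumerating the $N=\ell^2+\ell+1$ points and lines of the projective plane, and let $w=1$ exactly on the non-incident pairs. Suppose a weight vanishes where $w$ does, and satisfies \eqref{corner} for all pairs with some constant. Its support is then closed under $\wedge$. If the support has more than $2tN$ elements, one of them has $t$ others below it in its row and $t$ others below it in its column. Their minima give $t$ points and $t$ lines with no incidences. The incidence matrix has second singular value $\sqrt\ell$, so the expander mixing inequality forces $t\le N/\sqrt\ell$. Since $w=1$ on $N\ell^2$ nodes, a sum of such weights that is comparable to $w$ must have $\gtrsim\sqrt\ell$ terms.

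\section{Nesting of random rectangles}\label{nestproof}

Here we prove Theorem \ref{nest}. We compare two random rectangles with their minimum and maximum, in the spirit of the four functions theorem \cite{AD}. The resampling in Part 2 is an entropy counterpart of the shift of indices in the trace argument of \cite{PP}. It uses the conditionally independent copies of Zhang and Yeung \cite{ZY}.

We write $H$ for Shannon entropy and $I(\cdot\,;\cdot\,|\,\cdot)$ for conditional mutual information. Besides their basic properties we use Gibbs' inequality: $\sE\log M(Y)+H(Y)\le\log\sum_yM(y)$ for $M\ge0$.

\medskip\noindent\emph{Part 1: conditioning on a corner.}
Let $K=(2k)^{2^{n-1}}$. By Lemma \ref{stair}, some $2k$ of $R_1,\dots,R_K$ form a staircase. Two of its members in odd positions form a $\Lambda$-corner, and any member between them lies above their minimum. The $R_i$ are exchangeable. So for some $J$ the following event $\Omega$, in which we rename $R_1,R_2,R_3$ as $R,R',R''$, has probability at least $2^{-n}K^{-3}$:
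\begin{itemize}
\item $R=(a,B)$ and $R'=(A,b)$ form a $\Lambda$-corner, with $a\le A$ in $T_J$ and $b\le B$ in $T_{J^c}$;
\item $R''\ge(a,b)$.
\end{itemize}
Exchanging $R$ and $R'$ if necessary, we may assume $|J|\le n/2$. Put $S=(a,b)$ and $Q=(A,B)$.

Let $\sP$ be $\bP$ conditioned on $\Omega$, and let $\ell=-\log\bP(\Omega)\le C(n)\log k$. From now on $\sE$, $H$ and $I$ refer to $\sP$. For a random rectangle $Z\ge x$ define
\[
D_1(Z)=-H(Z|x)-\sE\log\pi_x(Z),\qquad D_2(Z)=-H(x|Z)-\sE\log\frac{\nu(x)}{\nu[Z]}.
\]
Both are conditional relative entropies, so they are non-negative. They are finite for $S$ and $Q$, because $w(S)w(Q)>0$ on $\Omega$. The relative entropy of $\sP$ with respect to $\bP$ is $\ell$, and the chain rule writes it as a sum of non-negative terms:
\begin{equation}\label{chain}
\ell=D_0+D_1(R)+D_1(R')+I(R;R'|x)+D_3 .
\end{equation}
Here $D_0$ is the relative entropy of the two laws of $x$, and $D_3=-H(R''|x,R,R')-\sE\log\pi_x(R'')$. Under $\bP$ the law of $x$ given $R$ is $\nu(x)/\nu[R]$, so we also have
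\begin{equation}\label{D2}
D_2(R)\le\ell,\qquad D_2(R')\le\ell .
\end{equation}

It suffices to prove that
\begin{equation}\label{goal}
D_1(S)\le C(q)(\ell+1)+\log\Lambda .
\end{equation}
Indeed, $H(R''|x,S)\ge H(R''|x,R,R')$. So the $\sP$-law of $(x,S,R'')$ has relative entropy at most $D_0+D_1(S)+D_3\le\ell+D_1(S)$ with respect to the $\bP$-law of $(x,R_1,R_2)$. The former is concentrated on $\{S\le R''\}$. Therefore $-\log\bP(R_1\le R_2)\le\ell+D_1(S)$, and the theorem follows.

\medskip\noindent\emph{Part 2: resampling the maximum.}
Put
\[
\Gamma=H(S)+H(Q)-H(R)-H(R'),\qquad \rho=\sE\log\frac{\nu[R]\,\nu[R']}{\nu[S]\,\nu[Q]} .
\]
We claim that there is a random rectangle $\widetilde Q\ge x$, with the same law as $Q$, such that
\begin{equation}\label{gamma}
\gamma:=H(S|x)+H(\widetilde Q|x)-H(R,R'|x)\ge\tfrac12\max(\Gamma,0).
\end{equation}
Draw $\widetilde B$ from the law of $B$ given $R'$, conditionally independently of everything else, and let $\widetilde Q=(A,\widetilde B)$. Then $\widetilde Q\ge R'\ge x$, and $\widetilde Q$ has the law of $Q$. Moreover,
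\begin{align*}
H(S|x)+H(\widetilde Q|x)&\ge H(a,R',\widetilde B\,|\,x)=H(a,R'|x)+H(B|R'),\\
H(R,R'|x)&\le H(a,R'|x)+H(B|a,R').
\end{align*}
So this choice gives $\gamma\ge I(a;B|R')$. Resampling $A$ given $R$ instead gives $\gamma\ge I(b;A|R)$. Expanding in joint entropies, we find
\[
I(a;B|R')+I(b;A|R)=\Gamma+I(a;b|Q)+I(A;B|S)\ge\Gamma .
\]
Hence the better of the two choices satisfies \eqref{gamma}.

By \eqref{corner},
\[
\sE\log\big(c(S)c(\widetilde Q)\big)\ge\sE\log\big(c(R)c(R')\big)-\log\Lambda-(q-1)\rho .
\]
Together with \eqref{chain} and the definition of $\gamma$, this gives
\begin{equation}\label{key}
D_1(S)\le D_1(S)+D_1(\widetilde Q)\le\ell+\log\Lambda+(q-1)\rho-\gamma .
\end{equation}
Next, $H(x|Z)=H(x)+H(Z|x)-H(Z)$. So for $Z=Q$ and for $Z=\widetilde Q$ we have the identity
\[
\rho+D_2(S)+D_2(Z)=D_2(R)+D_2(R')+I(R;R'|x)+\Gamma-\big(H(S|x)+H(Z|x)-H(R,R'|x)\big).
\]
The last bracket equals $\gamma$ for $Z=\widetilde Q$. It is non-negative for $Z=Q$, since $(S,Q)$ determines $(R,R')$. By \eqref{chain}, \eqref{D2} and \eqref{gamma},
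\begin{equation}\label{rho}
\rho\le\gamma+3\ell,\qquad \rho+D_2(Q)\le2\gamma+3\ell .
\end{equation}
If $q\le2$, the first inequality gives $(q-1)\rho\le\gamma+3\ell$, and \eqref{key} gives \eqref{goal}.

\medskip\noindent\emph{Part 3: the case $q>2$, $n\le3$.}
Now $|J|\le1$, so $T_J$ is a tree or a single point. We will show that for every $r>1$, with $r'=r/(r-1)$,
\begin{equation}\label{doob}
\rho\le(r-1)D_2(Q)+4\ell+r\log r'.
\end{equation}
This is enough. If $\rho\le0$, then \eqref{key} already gives \eqref{goal}. If $\rho>0$, take $r-1=1/(2q-2)$. Then \eqref{doob} and \eqref{rho} give $(q-1)\rho\le\gamma+C(q)(\ell+1)$, and \eqref{key} again gives \eqref{goal}.

Write $\av\phi_Z=(\phi\nu)[Z]/\nu[Z]$. Let $\sigma=\nu/\bV$ where $\bV>0$, and $\sigma=0$ elsewhere. For $B\in T_{J^c}$ define
\[
h_B(y)=\Big(\sum_{a:\,(a,B)\ge y}c(a,B)\Big)^{1/r}.
\]
Consider all $R=(a,B)$ and $R'=(A,b)$ with $a\le A$, $b\le B$ and $c(R)c(R')>0$. With $Q=(A,B)$, put
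\[
M(R,R')=c(R)\,(h_B^{1-r}\nu)[R]\cdot c(R')\,\sigma[R']\cdot\frac{\av{h_B}_Q^{\,r-1}}{\nu[Q]} .
\]
For fixed $Q$, the sum over $a$ of $c(R)(h_B^{1-r}\nu)[R]$ is at most $(h_B\nu)[Q]$. Also $c(R')\sigma[R']=\sum_{y\le R'}\nu(y)\pi_y(R')$, and $\sum_{R'}\pi_y(R')\le1$. Hence
\[
\sum_{R,R'}M(R,R')\le\sum_B\sum_y\nu(y)\max_{A:\,(A,B)\ge y}\av{h_B}_{(A,B)}^{\,r}
\le(r')^r\sum_B\sum_y\nu(y)h_B(y)^r=(r')^r .
\]
The second step is Doob's maximal inequality. It applies because, for fixed $B$, the sets $\{y:y\le(A,B)\}$ are nested or disjoint. The last step is $\sum_Rc(R)\nu[R]=1$.

The $\sP$-probability of the pair $(R,R')$ is at most $e^\ell c(R)c(R')\sigma[S]$. So Gibbs' inequality gives
\begin{equation}\label{four}
\rho+\sE\log\av{h_B^{1-r}}_R+(r-1)\,\sE\log\av{h_B}_Q+\sE\log\av{1/\bV}_{R'}-\sE\log\av{1/\bV}_S\le\ell+r\log r'.
\end{equation}
If a function $\phi\ge0$ is determined by $Z$, Gibbs' inequality conditionally on $Z$ reads
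\[
\sE\log\av\phi_Z\ge\sE\log\phi(x)-D_2(Z).
\]
We apply this with $Z=R,Q,R'$ and use \eqref{D2}. The terms with $\sE\log h_B(x)$ cancel. So the second, third and fourth terms of \eqref{four} add up to at least
\[
-2\ell-(r-1)D_2(Q)-\sE\log\bV(x).
\]
Finally, under $\bP$ and given $(R,R')$, the node $x$ has the law $\sigma(x)/\sigma[S]$ on the descendants of $S$. So $\bV(x)\av{1/\bV}_S$ has mean $1$ under $\bP$, and mean at most $e^\ell$ under $\sP$. By Jensen's inequality, $-\sE\log\av{1/\bV}_S\ge\sE\log\bV(x)-\ell$. Inserting these bounds in \eqref{four} proves \eqref{doob}, and with it Theorem \ref{nest}. \qed

\section{The proof of Lemma \ref{matrix}}\label{matrixproof}

For a matrix $g$ with finite entries, rows $r<r'$ and columns $c<c'$, put
\[
X_g(r,r';c,c')=g(r,c)+g(r',c')-g(r,c')-g(r',c).
\]
This is additive in each of the intervals $[r,r']$ and $[c,c']$. We distinguish six types of quadruples:
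\[
\begin{array}{lll}
\text{(a)}\ \ r<r'<c<c', & \text{(b)}\ \ r<c<r'<c', & \text{(c)}\ \ r<r'=c<c',\\[2pt]
\text{(a$'$)}\ c<c'<r<r', & \text{(b$'$)}\ c<r<c'<r', & \text{(c$'$)}\ c<c'=r<r'.
\end{array}
\]
Transposing the matrix exchanges the primed and unprimed types, and it preserves dominance. We first give two tests for dominance, in the style of the exchange arguments for Monge matrices.

\begin{lemma}\label{test1}
Let $g$ be a real $m\times m$ matrix with $X_g(t,t+1;s,s')\ge\delta$ whenever $s\le t<s'$. Then $g$ is $\delta$-dominant.
\end{lemma}

\begin{proof}
Adding constants to rows does not affect dominance. By the hypothesis we can add them so that $g(t+1,s)-g(t,s)$ is at most $-\delta/2$ for $s\le t$ and at least $\delta/2$ for $s>t$. Then each diagonal entry exceeds all other entries of its column by at least $\delta/2$. A permutation other than the identity uses at least two off-diagonal entries.
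\end{proof}

\begin{lemma}\label{test2}
Let $g$ be a real $m\times m$ matrix. Suppose that $X_g<\delta$ on all quadruples of types \textup{(a), (a$'$), (c), (c$'$)}, and that $X_g(s,t;s,t)\ge(m^3+1)\delta$ for all $s<t$. Then $g$ is $\delta$-dominant.
\end{lemma}

\begin{proof}
Let $\sigma\ne\mathrm{id}$. If there are $r,r'$ with
\begin{equation}\label{cross}
r<r'\le\sigma r<\sigma r'\qquad\text{or}\qquad\sigma r<\sigma r'\le r<r',
\end{equation}
exchange the values $\sigma r$ and $\sigma r'$. This subtracts $X_g(r,r';\sigma r,\sigma r')<\delta$ from $\sum_sg(s,\sigma s)$. It also strictly increases the integer $\sum_s(\sigma s-s)^2\le m^3$. So after at most $m^3$ exchanges we reach a permutation $\tau\ne\mathrm{id}$ for which \eqref{cross} never occurs, and
\[
\sum_sg(s,\sigma s)\le\sum_sg(s,\tau s)+m^3\delta .
\]

The equality cases of \eqref{cross} exclude $s<\tau s<\tau^2s$ and $s>\tau s>\tau^2s$. Thus $\tau$ interchanges the sets $U=\{s:\tau s>s\}$ and $V=\{s:\tau s<s\}$. The arcs $\{s,\tau s\}$, $s\in U$, pair each element of $U$ with a larger element of $V$. They do not cross, by the strict cases of \eqref{cross}. The same is true of the arcs $\{\tau s,s\}$, $s\in V$. Such a pairing is unique: it is the matching of opening brackets $U$ with closing brackets $V$. Hence $\tau$ is a product of disjoint transpositions, at least one of them. The second hypothesis now gives $\sum_sg(s,\tau s)\le\sum_sg(s,s)-(m^3+1)\delta$.
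\end{proof}

\begin{proof}[Proof of Lemma \ref{matrix}]
We apply Ramsey's theorem several times, with numbers of colors that do not depend on $f$ or $\delta$. First pass to a large set of indices on which the finiteness of $f(i,j)$, $i\neq j$, depends only on whether $i<j$. If all entries on one side of the diagonal are $-\infty$, every principal submatrix is $\delta$-dominant. So assume that all entries are finite.

Next, coloring triples and quadruples, pass to $2m$ indices, relabeled $1,\dots,2m$, on which each of the six types is either \emph{large} ($X_f\ge\delta$ always) or \emph{small} ($X_f<\delta$ always). For $i<i'<j<j'$ additivity gives
\[
X_f(i,j;i',j')=X_f(i,i';i',j')+X_f(i',j;i',j)+X_f(i',j;j,j').
\]
The left side has type (b). The outer terms on the right have type (c), and the middle term is at least $(m^3+1)\delta$ by \eqref{pairs}. Therefore
\begin{equation}\label{cb}
\text{if (c) is large, then $X_f\ge(m^3+1)\delta$ on all quadruples of type (b).}
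\end{equation}
By transposition, the same holds for (c$'$) and (b$'$).

\textbf{Case 1:} (a) or (a$'$) is large. By transposition assume that (a) is. Then Lemma \ref{test1} applies to $g(s,t)=f(s,m+t)$.

\textbf{Case 2:} (b) and (b$'$) are both large. Let $g(s,t)=f(2s-1,2t)$. For $s\le t<s'$,
\[
X_g(t,t+1;s,s')=X_f(2t-1,2t+1;2s,2s').
\]
If $s=t$, this has type (b). If $s<t$, splitting the column interval at $2t$ writes it as a sum of two terms, of types (b$'$) and (b). So Lemma \ref{test1} applies.

\textbf{Case 3:} neither of the above. Then (a) and (a$'$) are small, and by transposition we may assume that (b$'$) is small. By the transposed form of \eqref{cb}, (c$'$) is small too. If (c) is small, Lemma \ref{test2} applies to the restriction of $f$ to the indices $1,\dots,m$.

If (c) is large, let again $g(s,t)=f(2s-1,2t)$. Quadruples of types (a) and (c) for $g$ have type (a) for $f$. Those of type (a$'$) for $g$ have type (a$'$) for $f$, and those of type (c$'$) have type (b$'$). So $X_g<\delta$ on all of them. Finally, for $s<t$ the quantity $X_g(s,t;s,t)=X_f(2s-1,2t-1;2s,2t)$ has type (b) for $f$, so it is at least $(m^3+1)\delta$ by \eqref{cb}. Thus Lemma \ref{test2} applies to $g$.
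\end{proof}

\begin{thebibliography}{AMPVZ}

\bibitem[AD]{AD} R.~Ahlswede, D.~E.~Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete 43 (1978), 183--185.

\bibitem[AHMV]{AHMV} N.~Arcozzi, I.~Holmes, P.~Mozolyako, A.~Volberg, \emph{Bi-parameter embedding and measures with restricted energy conditions}, arXiv:1811.00978.

\bibitem[AMPS]{AMPS} N.~Arcozzi, P.~Mozolyako, K.-M.~Perfekt, G.~Sarfatti, \emph{Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc}, Discrete Analysis 2023:22.

\bibitem[AMPVZ]{AMPVZ} N.~Arcozzi, P.~Mozolyako, G.~Psaromiligkos, A.~Volberg, P.~Zorin-Kranich, \emph{Bi-parameter Carleson embeddings with product weights}, arXiv:1906.11150.

\bibitem[Car]{Car} L.~Carleson, \emph{A counterexample for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler report, 1974.

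\bibitem[ES]{ES} P.~Erd\H os, G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. 2 (1935), 463--470.

\bibitem[MS]{MS} T.~S.~Motzkin, E.~G.~Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. 17 (1965), 533--540.

\bibitem[MPV1]{MPV1} P.~Mozolyako, G.~Psaromiligkos, A.~Volberg, \emph{Counterexamples for bi-parameter Carleson embedding}, arXiv:1906.11145.

\bibitem[MPV2]{MPV2} P.~Mozolyako, G.~Psaromiligkos, A.~Volberg, \emph{Multi-parameter Carleson embeddings for $p\neq2$ on $T^2$ or for $p=2$ on $T^4$, and why the proofs fail}, arXiv:2108.04789.

\bibitem[MPVZ]{MPVZ} P.~Mozolyako, G.~Psaromiligkos, A.~Volberg, P.~Zorin-Kranich, \emph{Carleson embedding on the tri-tree and on the tri-disc}, Rev. Mat. Iberoam. 38 (2022), 2069--2116.

\bibitem[PP]{PP} M.~Paparizos, G.~Psaromiligkos, \emph{Weighted Carleson embedding on product of trees in general dimension}, arXiv:2611.29082.

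\bibitem[ZY]{ZY} Z.~Zhang, R.~W.~Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory 44 (1998), 1440--1452.

\end{thebibliography}

\end{document}
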